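\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator*{\ct}{CT}

\begin{document}

\title[A Short Proof of the Residue Theorem]{A Short Proof of the Residue Theorem for Malcev-Neumann Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xin's residue theorem for Malcev-Neumann
series over an arbitrary field. By grouping words into rotation
classes, we write each row of the relevant determinant as a sum of
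rows that come from monomials. Expanding the determinant then gives
the theorem. The proof is the same in every characteristic, and it
uses no logarithms, no identities between Jacobians, and no lifting
to characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ denotes a field of any characteristic. Write
$\res_{\mb x}$ for the coefficient of $x_1^{-1}\cdots x_n^{-1}$. The
behavior of this coefficient under a change of variables is described
by a formula of Jacobi \cite{jacobi}; see also
\cite[Theorem~3]{gessel}.

\begin{thm}[Jacobi]
For $1\le i\le n$, let $F_i$ be the product of
$x_1^{b_{i1}}\cdots x_n^{b_{in}}$ and an invertible power series. If
$\Phi$ is a Laurent series for which $\Phi(F_1,\dots,F_n)$ converges,
then
\[
\res_{\mb x}\,\Phi(F_1,\dots,F_n)
\det\Bigl(\frac{\partial F_i}{\partial x_j}\Bigr)
=\det(b_{ij})\,\res_{\mb x}\Phi(x_1,\dots,x_n).
\]
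\end{thm}

Xin \cite[Theorem~3.7]{xin} extended the formula to Malcev-Neumann
series, and found a natural field of series $\Phi$ for which the
substitution always converges. His residue theorem is
Theorem~\ref{t-residue} below. Our purpose is to simplify its proof.

The main point is the case in which $\Phi$ is a monomial. Xin follows
Cheng et al.\ \cite{cheng} and Jacobi, and takes three steps. He first
shows that every Jacobian has residue zero. For
$\Phi\ne(x_1\cdots x_n)^{-1}$, he then uses the product and chain
rules to turn the left-hand side into the residue of a single
Jacobian. Finally he treats $\Phi=(x_1\cdots x_n)^{-1}$ by taking
logarithms and applying the second step. The last two steps divide by
integers, so a general field requires a fourth. This was supplied by
Huang \cite[Propositions~3.7 and~3.8]{huang}, who truncates the series
and replaces their coefficients by indeterminates over $\QQ$. Similar
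devices are used for related residues by Soprounov \cite{soprounov}
and by Gorchinskiy and Osipov \cite[Proposition~8.4]{go}.

We keep the observation behind the first step, that a determinant of
linearly dependent exponent vectors is zero. In place of the other
three steps we use one identity with no denominators,
equation~\eqref{e-necklace}, obtained by grouping the words in a power
of a series into rotation classes. This grouping is classical. It
underlies the necklace identities of Metropolis and Rota \cite{mr},
and Raney \cite{raney} used rotations of words to prove Lagrange's
formula in one variable. We have not seen it used to prove the residue
theorem.

Section~2 fixes notation and recalls Neumann's lemma, which is needed
to define the field of Malcev-Neumann series and is the only result
quoted in the proof. Section~3 contains the theorem and its proof.
Section~4 illustrates it with Lagrange inversion.

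\section{Sums of Malcev-Neumann Series}

Let $\mathcal G$ be an abelian group, and fix any translation
invariant total order on $\Gamma=\mathcal G\oplus\ZZ^n$. A
\emph{monomial} is an expression
$u=c\,t^g\mb x^{\mb k}=c\,t^gx_1^{k_1}\cdots x_n^{k_n}$ with
$0\ne c\in K$. Its \emph{exponent} is $(g,\mb k)\in\Gamma$, and its
\emph{degree} is the integer row vector
\[
\deg u=\mb k\in\ZZ^n .
\]
A formal series is a formal sum of monomials with distinct exponents,
called its \emph{terms}. These exponents form its \emph{support}. The
series with well-ordered support are the \emph{Malcev-Neumann series},
and $K_w[\Gamma]$ is the set of all of them. For
$0\ne F\in K_w[\Gamma]$, the least exponent is denoted by $\ord F$,
and the corresponding term is the \emph{initial term} of $F$. We write
$[\mb x^{\mb m}]F$ for the coefficient of $\mb x^{\mb m}$, which is a
series on $\mathcal G$, and put $\ct_{\mb x}=[\mb x^{\mb 0}]$.

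\begin{prop}[Neumann {\cite{neumann}; see \cite[Section~13.2]{passman}}]
\label{p-neumann}
Let $A,B\subseteq\Gamma$ be well-ordered.
\begin{enumerate}
\item The set $A+B$ is well-ordered, and each of its elements equals
$a+b$ for only finitely many $(a,b)\in A\times B$.
\item If all elements of $A$ are positive, then the monoid generated
by $A$ is well-ordered, and each of its elements is the sum of only
finitely many finite sequences from $A$.
\end{enumerate}
\end{prop}

A family of series is \emph{summable} if the union of the supports is
well-ordered and each exponent occurs in only finitely many members.
Its sum is then defined coefficientwise. Families of row vectors are
treated entry by entry. The members of a summable family may be
grouped at will, and $\ct_{\mb x}$ may be applied to them one at a
time. By (1), a finite product of sums of summable families may be
multiplied out, and the resulting family is summable. In particular, a
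determinant whose rows are such sums may be expanded by
multilinearity.

If $F$ has initial term $f$, then $F=f(1-\tau)$, where all exponents
of $\tau$ are positive. By (2), the products $w_1\cdots w_\ell$,
indexed by all finite words $(w_1,\dots,w_\ell)$ in the terms of
$\tau$, form a summable family. Their sum is
$\sum_{\ell\ge0}\tau^\ell=(1-\tau)^{-1}$. Thus $K_w[\Gamma]$ is a
field.

\section{Proof of the Residue Theorem}

For $F\in K_w[\Gamma]$ consider the row vector
\[
DF=\Bigl(x_1\frac{\partial F}{\partial x_1},\dots,
x_n\frac{\partial F}{\partial x_n}\Bigr)
=\sum_{w\text{ a term of }F}w\deg w .
\]
Degrees add when monomials are multiplied, so $D$ satisfies the
Leibniz rule. Fix nonzero $F_1,\dots,F_n\in K_w[\Gamma]$ with initial
terms $f_1,\dots,f_n$, and write
$\mb F^{\mb k}=F_1^{k_1}\cdots F_n^{k_n}$. We specify a determinant by
listing its rows.

\begin{dfn}
The \emph{Jacobian} of $\mb F$ is
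$J(\mb F)=\det(\partial F_i/\partial x_j)$. The \emph{log Jacobian}
and the \emph{Jacobian number} are
\begin{align*}
LJ(\mb F)&=\frac{x_1\cdots x_n}{F_1\cdots F_n}\,J(\mb F)
=\det\Bigl(\frac{DF_1}{F_1},\dots,\frac{DF_n}{F_n}\Bigr),\\
j(\mb F)&=\det(\deg f_1,\dots,\deg f_n)\in\ZZ .
\end{align*}
\end{dfn}

Let $\rho$ be the endomorphism of $\Gamma$ that sends $(g,\mb k)$ to
$g+\sum_i k_i\ord F_i$. Suppose that the integer $j(\mb F)$ is not
zero. Then $\rho$ is injective, for $\rho(g,\mb k)=0$ gives
$\sum_i k_i\deg f_i=\mb 0$, whence $\mb k=\mb 0$ and $g=0$. Pulling
back the order along $\rho$ therefore gives a second field of
Malcev-Neumann series,
\[
K_w^{\mb f}[\Gamma]=\{\,\Phi:\ \rho(\supp\Phi)\text{ is well-ordered}\,\}.
\]
(In \cite{xin} the theorem is phrased with the $x$-initial term of
$F_i$, which is the sum of all its terms of degree $\deg f_i$. This
has the same order and degree as $f_i$, so it gives the same $\rho$
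and the same $j(\mb F)$.)

The convergence of the substitution comes from an estimate of
supports, as in \cite[Lemma~3.5]{xin}.

\begin{lem}\label{l-converge}
If $j(\mb F)\ne0$ and
$\Phi=\sum c_{g,\mb k}\,t^g\mb x^{\mb k}\in K_w^{\mb f}[\Gamma]$, then
the family $(c_{g,\mb k}\,t^g\mb F^{\mb k})$ is summable. Its sum is
denoted by $\Phi(\mb F)$.
\end{lem}

\begin{proof}
Write $F_i=f_i(1-\tau_i)$, and let $S$ be the monoid generated by the
supports of all the $\tau_i$. It is well-ordered by
Proposition~\ref{p-neumann}(2). Each $(1-\tau_i)^{\pm1}$ is supported
in $S$, so $t^g\mb F^{\mb k}$ is supported in $\rho(g,\mb k)+S$. Since
$\rho$ is injective, the claim follows from
Proposition~\ref{p-neumann}(1) applied to $\rho(\supp\Phi)$ and $S$.
\end{proof}

\begin{thm}[Xin's Residue Theorem]\label{t-residue}
Let $F_1,\dots,F_n\in K_w[\Gamma]$ be nonzero, with $j(\mb F)\ne0$ in
$\ZZ$. For every $\Phi\in K_w^{\mb f}[\Gamma]$, the series
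$\Phi(\mb F)$ exists in $K_w[\Gamma]$, and
\begin{align}
\res_{\mb x}\,\Phi(\mb F)\,J(\mb F)&=j(\mb F)\,\res_{\mb x}\Phi,
\label{e-res}\\
\ct_{\mb x}\,\Phi(\mb F)\,LJ(\mb F)&=j(\mb F)\,\ct_{\mb x}\Phi .
\label{e-ct}
\end{align}
The coefficients on the left are taken in $K_w[\Gamma]$, and those on
the right in $K_w^{\mb f}[\Gamma]$.
\end{thm}

\begin{proof}
Lemma~\ref{l-converge} gives the existence of $\Phi(\mb F)$ and allows
us to work term by term. So for each $\mb m\in\ZZ^n$,
Lemma~\ref{l-monomial} below gives
\begin{equation}\label{e-coeff}
\ct_{\mb x}\,\Phi(\mb F)\,\mb F^{-\mb m}LJ(\mb F)
=\sum_{g,\mb k}c_{g,\mb k}\,t^g\ct_{\mb x}\,\mb F^{\mb k-\mb m}LJ(\mb F)
=j(\mb F)\,[\mb x^{\mb m}]\Phi .
\end{equation}
Take $\mb m=(-1,\dots,-1)$ for \eqref{e-res} and $\mb m=\mb 0$ for
\eqref{e-ct}.
\end{proof}

It remains to evaluate the constant term of
\begin{equation}\label{e-rows}
\mb F^{\mb k}LJ(\mb F)
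=\det\bigl(F_1^{k_1-1}DF_1,\dots,F_n^{k_n-1}DF_n\bigr).
\end{equation}
For a monomial $u$, a row of this kind is just
$u^{r-1}Du=u^r\deg u$. The next lemma says that every row is built
from these.

\begin{lem}[Rotation Lemma]\label{l-rotation}
Let $0\ne F\in K_w[\Gamma]$ have initial term $f$, and let $k\in\ZZ$.
Then $F^{k-1}DF$ is the sum of a summable family of vectors
\[
\pm\,u^r\deg u\qquad(u\text{ a monomial},\ r\ge0\text{ an integer}).
\]
If $k\ne0$, no member has $r=0$. If $k=0$, exactly one does, namely
$f^0\deg f$.
\end{lem}

\begin{proof}
For $H\in K_w[\Gamma]$ and $\ell\ge1$, multiplying out gives
\[
H^{\ell-1}DH=\sum_{(w_1,\dots,w_\ell)}w_1\cdots w_\ell\,\deg w_1 ,
\]
a sum over all words of length $\ell$ in the terms of $H$. Group the
words into classes under cyclic rotation. If the class of
$(w_1,\dots,w_\ell)$ has $d$ elements, then this word is the block
$(w_1,\dots,w_d)$ repeated $r=\ell/d$ times. Put $u=w_1\cdots w_d$.
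The $d$ words of the class all have product $u^r$, and their first
letters are $w_1,\dots,w_d$, whose degrees add up to $\deg u$. Hence
\begin{equation}\label{e-necklace}
H^{\ell-1}DH=\sum_{\text{classes}}u^r\deg u,
\qquad\text{with every }r\ge1 .
\end{equation}

For $k>0$, take $H=F$. For $k<0$, take $H=1/F$ and note that
$F^{k-1}DF=-H^{-k-1}DH$. For $k=0$, write $F=f(1-\tau)$, so that
\[
\frac{DF}{F}=\deg f-\frac{D\tau}{1-\tau}
=f^0\deg f-\sum_{\ell\ge1}\tau^{\ell-1}D\tau,
\]
and take $H=\tau$. The family obtained from all $\ell$ together is
summable, because the products of all words in the terms of $\tau$
form a summable family.
\end{proof}

\begin{lem}\label{l-monomial}
For any nonzero $F_1,\dots,F_n\in K_w[\Gamma]$ and any
$\mb k\in\ZZ^n$,
\[
\ct_{\mb x}\,\mb F^{\mb k}LJ(\mb F)=
\begin{cases}j(\mb F)&\text{if }\mb k=\mb 0,\\
0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
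Expand each row of \eqref{e-rows} by Lemma~\ref{l-rotation}. The
determinant becomes a sum of expressions
\[
\pm\,u_1^{r_1}\cdots u_n^{r_n}\det(\deg u_1,\dots,\deg u_n).
\]
If such an expression is nonzero, the integer vectors $\deg u_i$ are
linearly independent over $\QQ$. Its degree $\sum_i r_i\deg u_i$ is
then $\mb 0$ only if every $r_i$ is $0$. For $\mb k\ne\mb 0$ there is
no expression with every $r_i=0$. For $\mb k=\mb 0$ there is exactly
one, and it is $\det(\deg f_1,\dots,\deg f_n)=j(\mb F)$.
\end{proof}

This finishes the proof of Theorem~\ref{t-residue}.

\begin{rem}
The hypothesis $j(\mb F)\ne0$ served only to define
$K_w^{\mb f}[\Gamma]$ and to prove convergence. Thus \eqref{e-coeff}
holds whenever the family $(c_{g,\mb k}\,t^g\mb F^{\mb k})$ is
summable, for instance when $\Phi$ is a Laurent polynomial; compare
\cite[Remark~3.8]{xin}.
\end{rem}

\begin{rem}
In characteristic zero even the rotations can be omitted. The
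classical formulas $F^{k-1}DF=D(F^k/k)$ for $k\ne0$ and
$DF/F=\deg f+D\log(1-\tau)$ give Lemma~\ref{l-rotation} at once, since
any $DH=\sum w\deg w$ has the required form with $r=1$.
Equation~\eqref{e-necklace} can be viewed as the derivative of the
familiar necklace expansion $H^\ell=\sum_{\text{classes}}d\,u^r$, with
the common factor $\ell=dr$ removed before passing to $K$.
\end{rem}

\begin{exa}
Let $F=x^2+xt+x^3t$ in $K((x))((t))$. In \cite[Example~3.16]{xin} the
equality $\ct_x LJ(F)=2$ is checked by a binomial identity. Here
$f=x^2$, and $\tau$ has the two terms $a=-t/x$ and $b=-xt$, of degrees
$-1$ and $1$. A word is free of $x$ when it contains equally many
$a$'s and $b$'s, and then its repeating block has degree $0$. So the
cancellation takes place inside each rotation class. For length $4$
the classes are
\[
\{aabb,\ abba,\ bbaa,\ baab\}\quad\text{and}\quad\{abab,\ baba\},
\]
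and the degrees of the first letters add up to $-1-1+1+1$ and $-1+1$.
\end{exa}

\section{Lagrange's Inversion Formula over Any Field}

We close by recalling, after \cite{cheng} and \cite[Section~4]{xin},
how the multivariate Lagrange formula follows. Let
$F_i\in K[[\mb x]]$ be $x_i$ plus terms of total degree at least $2$,
and let $\mb G$ be the compositional inverse of $\mb F$. Take
$\mathcal G=0$, and order $\ZZ^n$ by total degree, breaking ties
lexicographically. Then every power series has well-ordered support,
$f_i=x_i$, the map $\rho$ is the identity, and $j(\mb F)=1$. For
$\Psi\in K[[\mb x]]$ the series $\Phi=\Psi(\mb G)$ satisfies
$\Phi(\mb F)=\Psi$, so \eqref{e-coeff} reads
\[
[\mb x^{\mb m}]\,\Psi(\mb G)
=\res_{\mb x}\frac{\Psi(\mb x)\,J(\mb F)}{F_1^{m_1+1}\cdots F_n^{m_n+1}} .
\]
This holds in every characteristic, whether or not $x_i$ divides
$F_i$.

\end{document}
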